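# When is a stepped wedge the best way to roll out an intervention?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stepped wedge designs are often defended because they deliver an intervention while evidence about it accumulates. Critics reply that a parallel trial followed by rollout serves this purpose better. We study the question for an intervention that cannot be withdrawn, with $I$ clusters and $J$ periods, and measure a design by its regret: the outcome lost through not knowing whether the intervention helps. We prove that, among all rollouts that follow a prespecified schedule and may stop early, the standard stepped wedge is asymptotically minimax. We find the exact leading constant for both expected regret and regret quantiles, and show that a schedule optimal for the quantiles must be asymptotically linear with the standard slope. The optimal regret has order $(IJ)^{1/2}$ up to logarithms, whereas the best monitored parallel trial has order $(IJ)^{3/4}$. At small error probabilities, outcome-adaptive rollouts gain at most a factor of two. The optimum is attained by a fixed-effects stopping rule that needs no correct model for the secular trend, random effects or correlation. The treatment effect structure does matter, and we determine the order of the cost of a delayed effect.

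## 1. Introduction

In a stepped wedge cluster randomized trial (SW-CRT), clusters adopt an intervention in a random order and keep it thereafter (Hussey and Hughes, 2007). The analysis of such trials is increasingly well understood. Wang, Wang and Li (2024) showed that linear mixed models remain valid under broad misspecification, provided the treatment effect structure is correct. Like most methodological work, they take the design as given and motivate it by the wish to deliver a promising intervention to every cluster.

That motivation is disputed. Kotz et al. (2012) recommended a parallel trial followed by implementation, and Binik (2019) argued that the stepped wedge has no moral advantage over other designs. Optimal design theory does not settle the matter, because it ranks schedules by precision (Lawrie, Carlin and Forbes, 2015; Girling and Hemming, 2016; Xiong et al., 2024). Linear schedules do well on that criterion, but by modest constant factors. Precision also ignores the outcomes of the clusters being studied. We therefore ask: if an intervention cannot be taken back and may be helpful or harmful, which rollout loses the least?

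We use minimax *regret*, a standard criterion for treatment choice (Manski, 2004). The closest work on SW-CRTs is by Grayling, Wason and Mander (2017), who developed interim stopping, and Grayling, Wason and Villar (2022), who studied response-adaptive schedules by simulation. Neither gives a minimax schedule. Li, Mao and Bojinov (2023) choose release sizes under a Bayesian risk budget, and Laiho, Murto and Salmi (2025) solve a Bayesian model of irreversible expansion. In sequential trials with a patient horizon (Anscombe, 1963; Garivier, Kaufmann and Lattimore, 2016), an assignment affects only one observation. Here it commits a cluster for all remaining periods. The irrevocable and monotone bandits of Farias and Madan (2011) and Chen (2021) instead restrict the order in which arms are played.

We make two contributions. The first is an optimality theorem for the standard stepped wedge, with sharp constants, a uniqueness statement, and the exact order of regret for designs with fewer steps. To our knowledge, it is the first minimax justification of the design in terms of the outcomes it delivers. The second is to show that the guarantee is model-robust and to quantify its dependence on the treatment effect structure. Two devices are borrowed: the use of disjoint stopping events to obtain an iterated logarithm goes back to Farrell (1964), and geometric grids are familiar from batched bandits (Perchet et al., 2016). The main new ingredient is an inequality that compares the information in any monotone schedule with the exposure it creates (Lemma 4).

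## 2. Notation and assumptions

There are $I=m(J+1)$ clusters, with $m$ a positive integer. Period $0$ is a baseline, and periods $1,\dots,J$ form the horizon over which outcomes matter. Cluster $i$ adopts the intervention in period $Z_i\in\{1,\dots,J,\infty\}$, and $n_j$ is the number of clusters with $Z_i\le j$.

Let $Y_{ij}(z)$ be the potential mean outcome of cluster $i$ in period $j$ under adoption time $z$, with larger values preferred. We observe $Y_{ij}=Y_{ij}(Z_i)$ and assume $Y_{ij}(z)=Y_{ij}(\infty)$ for $j<z$. Following Wang, Wang and Li (2024), the effect of $d$ periods of exposure in period $j$ is
$$\Delta_j(d)=E\{Y_{ij}(j-d+1)-Y_{ij}(\infty)\}.$$
Write $\varepsilon_{ij}(z)=Y_{ij}(z)-EY_{ij}(z)$.

**A1.** (*Super-population sampling*) The potential outcome arrays of the clusters are independent and identically distributed, with finite means.

**A2.** (*Sub-Gaussian contrasts*) For every $z$ and every $w\in\mathbb R^{J+1}$ with $\sum_jw_j=0$,
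$$E\exp\Big\{\sum_jw_j\varepsilon_{ij}(z)\Big\}\le\exp(\sigma^2\|w\|^2/2).$$

**A3.** (*Effect settles after $D$ periods*) All $|\Delta_j(d)|\le B$, and there is a $\Delta\in[-B,B]$ with $\Delta_j(d)=\Delta$ whenever $d>D$.

Let $\mathcal P_D$ be the class of distributions satisfying A1–A3. The case $D=0$ is the constant treatment effect structure. The assumptions allow any secular trend and any integrable random intercept. They also allow Gaussian errors with any serial covariance whose eigenvalues are at most $\sigma^2$, or independent errors with range at most $2\sigma$.

For lower bounds we use the submodel $\mathcal G\subset\mathcal P_0$ given by
$$Y_{ij}(z)=\beta_j+\Delta\,1\{j\ge z\}+\gamma_i+e_{ij},\qquad \gamma_i\sim N(0,\tau^2),\quad e_{ij}\sim N(0,\sigma^2),$$
with independent random terms, $\tau>0$, and only $\Delta\in[-B,B]$ unknown. This is the exchangeable or nested exchangeable mixed model for cluster-period means of equal size. Put $\lambda=\sigma^2/\tau^2$.

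An *adaptive procedure* chooses, after each period, which untreated clusters adopt next. It may use all past data and external randomization.

A *prespecified procedure* fixes a schedule $0=n_0\le n_1\le\dots\le n_J\le I$ and orders the clusters at random. After any period it may stop in one of two ways. It may *release* the intervention to all remaining clusters, or *halt* further adoption.

The *standard stepped wedge* is the schedule $n_j=mj$. Its last sequence would adopt just after the horizon.

## 3. Regret for stepped wedge designs

The gain from adoption times $Z$ is $G(Z)=\sum_i\sum_{j=Z_i}^J\Delta_j(j-Z_i+1)$. We compare it with the better of treating everyone at once and treating no one:
$$R=\max\{0,G(1,\dots,1)\}-G(Z).$$
For a constant effect, $R$ is $|\Delta|$ times the number of cluster-periods spent in the inferior condition. The risks of a procedure over a class $\mathcal P$ are
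$$\mathcal R_\alpha(\mathcal P)=\inf\Big\{r:\sup_{P\in\mathcal P}P(R>r)\le\alpha\Big\},\qquad \mathcal R_E(\mathcal P)=\sup_{P\in\mathcal P}E_PR.$$

By period $t$, a schedule has withheld treatment from $U_t$ cluster-periods and has committed $C_t$ cluster-periods to treatment, where
$$U_t=\sum_{j=1}^t(I-n_j),\qquad C_t=\sum_{j=1}^tn_j+(J-t)n_t.$$
Both are nondecreasing, and
$$U_t+C_t+(I-n_t)(J-t)=IJ.\tag{1}$$
We call $A_t=\max(U_t,C_t)$ the *exposure*. A correct stop after period $t$ costs at most $|\Delta|A_t$ under a constant effect.

**Proposition 1.** *The standard stepped wedge is the only schedule with $U_t=C_t$ for all $t$.*

Thus, at every point of the standard design, the loss already incurred if the intervention helps equals the loss already incurred if it harms by the same amount.

For asymptotic statements, define
$$\ell=\log(1/\alpha),\qquad \omega=\sqrt{2\ell}+\sqrt{2(\ell+\log\log J)},\qquad r^*=\sigma\omega\sqrt{6IJ},\qquad \kappa=BIJ/r^*.$$
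All parameters may depend on $J$, subject to the following condition.

**(C)** $J\to\infty$, $\alpha\le1/5$, $\lambda$ is bounded, and $J^{c_0}\le\kappa=o(J)$ for some fixed $c_0>0$.

The bounds on $\kappa$ say that a wide range of effect sizes matters and that the loss in a single period is negligible. Condition (C) holds when $m,B,\sigma,\tau$ are fixed and $\alpha$ is either fixed or $1/J$.

## 4. Model-robust rollout with a model-based stopping rule

After period $t$, we fit a working model with cluster effects, period effects and a constant treatment effect by least squares. This is the limit of the usual linear mixed model as $\tau^2\to\infty$. Let $(w_{ij})$ be the matrix $1\{Z_i\le j\}$, $0\le j\le t$, after centering its rows and columns. The estimator is
$$\widehat\Delta_t=\frac1{Q_t}\sum_{i,j}w_{ij}Y_{ij},\qquad Q_t=\sum_{i,j}w_{ij}^2.$$

Choose interim analyses $1\le t_1<\dots<t_M<t_{M+1}=J$, and let $\rho=\max_kt_{k+1}/t_k$. We stop at the first $t\in\{t_1,\dots,t_M\}$ with
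$$|\widehat\Delta_t|\ge\frac{\sigma b}{\sqrt{Q_t}}+\frac{2BDn_t}{Q_t},\tag{2}$$
releasing if $\widehat\Delta_t>0$ and halting otherwise. Unless stated otherwise, $b=\sqrt{2\log(2M/\alpha)}$. We also write $b_0=\sqrt{2\log(2/\alpha)}$.

**Theorem 1.** *For all $m$, $J\ge2$, $D$ and $\alpha\in(0,1)$, the standard stepped wedge with rule (2) satisfies*
$$\mathcal R_\alpha(\mathcal P_D)\le\max\Big\{BIt_1,\ \rho\sigma(b+b_0)\sqrt{6I(J+1)}\Big\}+28\rho BID.$$
*Under (C), choose*
$$t_1\to\infty,\qquad t_1\le\min(\omega^3,J/\kappa),\qquad t_{k+1}=\min\{J,\,t_k+\lceil t_k/t_1\rceil\}.\tag{3}$$
*Then $\mathcal R_\alpha(\mathcal P_D)\le\{1+o(1)\}(r^*+28BID)$.*

The reason is simple. Early in the standard design, $A_t\approx It$ and $Q_t\approx It^2/(6J)$. An effect is detected once $|\Delta|\sqrt{Q_t}$ reaches $\sigma\omega$. At that time the loss $|\Delta|A_t$ is about $\sigma\omega\sqrt{6IJ}$, whatever the size of $\Delta$.

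Rule (2) uses $\sigma$. When many clusters have adopted by the first analysis, a sandwich variance can replace it. With least squares residuals $\widehat e_{ij}$, define
$$\widehat s_t^{\,2}=Q_t^{-2}\sum_i\Big(\sum_jw_{ij}\widehat e_{ij}\Big)^2,\qquad V_t=Q_t^2\operatorname{Var}(\widehat\Delta_t).$$

**Theorem 2.** *Assume (C), A1, A3 with $D=0$, and A2 with $\sigma$ replaced by some $\bar\sigma=O(\sigma)$. Use the standard stepped wedge with analyses (3). Suppose that $\omega^2=o(mt_1)$ and that $V_t/(\sigma^2Q_t)\to1$ uniformly over the analyses. Fix $\eta\in(0,1)$ and replace (2) by $|\widehat\Delta_t|\ge(1+\eta)b\,\widehat s_t$. Then $P\{R>(1+3\eta)r^*\}\le\alpha$ for all large $J$.*

Here $\sigma^2$ is the effective variance of the errors. Neither it nor the correlation structure enters the stopping boundary.

## 5. Optimality among prespecified rollouts

Our main result is that no other schedule or stopping rule does better. This holds even if the mixed model is correct and its secular trend and variance components are known.

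**Theorem 3.** *Consider all prespecified procedures.*

*(a) Under (C), the minimax value of $\mathcal R_\alpha$, over either $\mathcal G$ or $\mathcal P_0$, is*
$$\{1+o(1)\}\,\sigma\sqrt{12IJ}\,\Big\{\sqrt{\log(1/\alpha)}+\sqrt{\log(1/\alpha)+\log\log J}\Big\}=\{1+o(1)\}r^*.$$
*It is attained by the standard stepped wedge.*

*(b) Under (C), any procedures with $\mathcal R_\alpha(\mathcal G)\le\{1+o(1)\}r^*$ have schedules satisfying*
$$\frac1{\log\kappa}\sum_{J/\kappa\le t\le J}\frac1t\min\Big\{1,\Big|\frac{n_t}{mt}-1\Big|\Big\}\longrightarrow0.$$

*(c) For fixed $m,B,\sigma,\tau$, the minimax value of $\mathcal R_E$, over either $\mathcal G$ or $\mathcal P_0$, is $\{1+o(1)\}\sigma\sqrt{12IJ\log J}$. It is also attained by the standard stepped wedge.*

Part (b) says that an optimal schedule agrees with the standard one on all but a vanishing fraction of the relevant time scales. Parts (a) and (c) also show that robustness is free to first order, since the Gaussian mixed model is asymptotically least favorable in $\mathcal P_0$.

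The next result measures the value of each step. Let $z_u=\Phi^{-1}(1-u)$, where $\Phi$ is the standard normal distribution function.

**Theorem 4.** *Let $\alpha<1/2$. If a schedule has at most $K\ge1$ adoption dates, then every stopping rule has*
$$\mathcal R_\alpha(\mathcal G)\ge\min\left\{\frac{BIJ}4,\ \Big(\frac{BIJ}4\Big)^{1/(K+1)}\Big(\frac{\sigma z_\alpha\sqrt{IJ}}{2\sqrt{1+\lambda}}\Big)^{K/(K+1)}\right\}.$$
*For fixed $m,B,\sigma,\tau,\alpha,K$, the minimax value of $\mathcal R_\alpha$ over such procedures has exact order $(IJ)^{(K+2)/(2K+2)}$, over either $\mathcal G$ or $\mathcal P_0$.*

A release after stopping is not counted as an adoption date. The case $K=1$ is therefore a parallel trial with any baseline length, any allocation ratio and continuous monitoring, followed by rollout if successful. Its best exponent is $3/4$. Two steps give $2/3$ and three give $5/8$, while the standard stepped wedge gives $1/2$ up to an iterated logarithm.

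## 6. Generalizations to adaptive rollouts and delayed effects

We now allow the schedule itself to respond to the data.

**Theorem 5.** *(a) Under (C) with $\alpha\to0$, all adaptive procedures satisfy*
$$\mathcal R_\alpha(\mathcal G)\ge\{1-o(1)\}\,\sigma\sqrt{12IJ\log(1/\alpha)}.$$

*(b) If $\alpha<1/2$ and $3D+1\le J$, every adaptive procedure satisfies $\mathcal R_\alpha(\mathcal P_D)\ge BI(D+1)/2$.*

Combining Theorems 1, 3 and 5 gives the following.

**Corollary 1.** *Assume (C) and $3D+1\le J$. Among prespecified procedures, the minimax value of $\mathcal R_\alpha(\mathcal P_D)$ has order $r^*+BID$, and the standard stepped wedge attains this order. If $\log(1/\alpha)/\log\log J\to\infty$, the same holds among all adaptive procedures. If in addition $BID=o(r^*)$, the standard stepped wedge is within a factor $2+o(1)$ of the best adaptive procedure.*

**Remark 1.** Exposure-time effects can badly bias a constant-effect analysis (Kenny et al., 2022). Corollary 1 gives the corresponding threshold for rollout decisions. A transient of length $D=o\{r^*/(BI)\}$ costs nothing to first order. If the effect can be delayed for a fixed fraction of the horizon, every procedure has regret of order $BIJ$.

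## 7. Discussion

These results give a precise version of the usual argument for stepped wedge designs. When an intervention is irreversible and the size of its effect is unknown, a linear rollout keeps the worst-case loss at detection the same across a wide range of effect sizes. A parallel trial cannot do so. As in the theory of Wang, Wang and Li (2024), the part of the model that matters is the treatment effect structure.

The justification has practical conditions. The trial must be monitored, since without stopping every schedule has worst-case regret at least $BIJ/2$. Also, $J$ is the whole period during which outcomes matter. A rollout compressed into a small fraction of that period is too steep to be optimal.

The sharp constants are asymptotic and need not identify the best design with five or six periods. The bounds in Theorems 1, 4 and 5(b) hold in finite samples. The uniqueness statement averages over logarithmic time, so it leaves the final stretch of the schedule undetermined. We have not found the sharp adaptive constant, and adaptation may gain more than a factor of two at fixed $\alpha$ or in expectation. Finally, we weight withheld benefit and imposed harm equally, and A2 excludes large persistent cluster-specific treatment effects. Relaxing these two features is a natural next step.

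# Supplementary Material

## A. Lemmas

**Lemma 1.** *For any schedule, $|w_{ij}|\le1$ and*
$$Q_t=\frac1{t+1}\sum_{0\le j<l\le t}\frac{(n_l-n_j)(I-n_l+n_j)}I.$$
*For the standard stepped wedge,*
$$A_t=It\Big(1-\frac{t+1}{2J+2}\Big),\qquad Q_t=\frac{(t+2)A_t}{6(J+1)}.$$

*Proof.* Put $X_{ij}=1\{Z_i\le j\}$. Then $w_{ij}$ is the average over $(i',l)$ of $(X_{ij}-X_{il})-(X_{i'j}-X_{i'l})$. The two differences cannot have opposite signs, so $|w_{ij}|\le1$.

Rows sum to zero, so $\sum_jw_{ij}^2=(t+1)^{-1}\sum_{j<l}(w_{il}-w_{ij})^2$. The vector $(w_{il}-w_{ij})_i$ is the centered indicator of a set of $n_l-n_j$ clusters. This gives the first formula. For $n_j=mj$, use
$$\sum_{d=1}^td(t+1-d)=\frac{t(t+1)(t+2)}6,\qquad \sum_{d=1}^td^2(t+1-d)=\frac{t(t+1)^2(t+2)}{12}.\qquad\square$$

Call a stop *wrong* if it halts when $\Delta>0$ or releases when $\Delta<0$.

**Lemma 2.** *Use rule (2) with any $b>0$ and any schedule having $Q_{t_k}>0$ for $k\le M$. Under A1–A3, a wrong stop has probability at most $Me^{-b^2/2}$. For every $y\ge0$, the probability that there is no wrong stop and $R>r(y)+4BID$ is at most $e^{-y^2/2}$, where*
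$$r(y)=\max\left[BA_{t_1},\ \max_{k\le M}A_{t_{k+1}}\Big\{\frac{\sigma(b+y)}{\sqrt{Q_{t_k}}}+\frac{4BDn_{t_k}}{Q_{t_k}}\Big\}\right].$$

*Proof.* Condition on the cluster order and compute all statistics under the uninterrupted schedule. They agree with the observed statistics until the stop. Let $\xi_t=\sum_{i,j}w_{ij}\varepsilon_{ij}(Z_i)$. Rows of $w$ sum to zero, so A1 and A2 give
$$P(\pm\xi_t\ge\sigma y\sqrt{Q_t})\le e^{-y^2/2}.$$
Columns of $w$ sum to zero, and at most $Dn_t$ treated cells have exposure time at most $D$. Hence
$$|\widehat\Delta_t-\Delta-\xi_t/Q_t|\le2BDn_t/Q_t.$$

Let $R_0$ be the regret that the same adoption times would have under the constant effect $\Delta$. Replacing each $\Delta_j(d)$ by $\Delta$ changes any gain by at most $2BID$, so $R\le R_0+4BID$. This settles $\Delta=0$. By symmetry, assume $\Delta>0$.

A wrong stop at $t$ requires $\xi_t\le-\sigma b\sqrt{Q_t}$, which proves the first claim. If $\Delta A_J\le r(y)$, then $R_0\le r(y)$ unless there is a wrong stop. Otherwise choose $k$ with $\Delta A_{t_k}\le r(y)<\Delta A_{t_{k+1}}$. At $t=t_k$,
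$$\Delta>\sigma(b+y)/\sqrt{Q_t}+4BDn_t/Q_t.$$
So the upper boundary is crossed unless $\xi_t<-\sigma y\sqrt{Q_t}$. A release by $t_k$ gives $R_0\le\Delta A_{t_k}\le r(y)$. $\square$

For $0<a<IJ/2$, define $t(a)=\max\{t:A_t\le a\}$. By (1), $t(a)<J$. Call the scale $a$ *positive* if $U_{t(a)+1}>a$. Otherwise call it *negative*, in which case $C_{t(a)+1}>a$. Define
$$q_t=\sum_{z=1}^t(n_z-n_{z-1})\frac{(z+\lambda)(t+1-z)}{t+1+\lambda},$$
which is nondecreasing in $t$.

**Lemma 3.** *Work in $\mathcal G$.*

*(a) For any adaptive procedure, the likelihood ratio of $\Delta$ against $0$ through period $t$ is $\exp\{\Delta N_t-\Delta^2q_t/(2\sigma^2)\}$, where $N_t$ does not depend on $\Delta$.*

*(b) For a prespecified procedure and any event $E$ determined by its stopping decisions through period $t$,*
$$|\Phi^{-1}\{P_\Delta(E)\}-\Phi^{-1}\{P_{\Delta'}(E)\}|\le|\Delta-\Delta'|\sqrt{q_t}/\sigma\quad\text{whenever }0<P_\Delta(E)<1.$$
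*Here $q_t$ is computed from the uninterrupted schedule.*

*(c) Let $a$ be positive for that schedule. Unless the procedure releases by $t(a)$, more than $a$ cluster-periods are untreated. If it does release by $t(a)$, at least $IJ-a$ are treated. For negative $a$, exchange release with halt and treated with untreated.*

*Proof.* The inverse covariance of one cluster's first $t+1$ outcomes is $\sigma^{-2}\{\mathrm{Id}-\mathbf1\mathbf1^\top/(t+1+\lambda)\}$. Its quadratic form at the treatment vector with adoption time $z\le t$ is
$$\sigma^{-2}(z+\lambda)(t+1-z)/(t+1+\lambda).$$
Assignment probabilities cancel from the likelihood ratio, proving (a).

The event in (b) is a possibly randomized function of the data from the uninterrupted schedule. These data form a Gaussian shift experiment with information $q_t/\sigma^2$, so (b) is the Neyman–Pearson lemma.

For (c), continuing past $t(a)$ leaves at least $U_{t(a)+1}>a$ cluster-periods untreated. Halting at $s\le t(a)$ leaves $IJ-C_s\ge IJ-a>a$ untreated. Releasing at $s\le t(a)$ treats $IJ-U_s\ge IJ-a$. $\square$

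The next lemma is deterministic and identifies the constant $6$.

**Lemma 4.** *Fix $0<c<c'\le7$, $\Lambda>9$ and an upper bound for $\lambda$. There is an $\eta>0$ with the following property. Suppose $I/\eta\le a_0\le\eta IJ$ and a schedule satisfies*
$$a^2\le cIJq_{t(a)}\quad\text{for all }a\in[a_0,\Lambda a_0].\tag{4}$$
*Put $y(s)=Jn_{\lfloor s-\lambda\rfloor}/(Is)$, $s_1=3a_0/I$ and $s_2=\Lambda a_0/(3I)$. Then $4/c'\le y(s)\le c'/4$ on $[s_1,s_2]$, and*
$$\int_{s_1}^{s_2}|y(s)-1|\frac{ds}s\le\Big(\frac{c'}6-1\Big)\int_{s_1}^{s_2}y(s)\frac{ds}s+3.\tag{5}$$
*In particular, if $c<6$, then (4) is impossible once $\Lambda$ is large enough in terms of $c$ and $\eta$ is small enough.*

*Proof.* Here $o(1)$ refers to $\eta\to0$, uniformly over schedules. Let $x_t=Jn_t/I$, and let $x(s)=x_{\lfloor s-\lambda\rfloor}$, with $x(s)=0$ for $s<\lambda$. Define
$$g(s)=\int\zeta(1-\zeta/s)_+\,dx(\zeta).$$
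Then $g$ is nondecreasing, $g(s)\le sx(s)/4$, and $g(t+1+\lambda)=Jq_t/I\le x_t(t+1+\lambda)/4$.

We first turn (4) into a bound at each time. If $A_t\le\Lambda a_0$, then (1) gives $n_t=o(I)$ and $t=o(J)$. Since $U_t\ge t(I-n_t)$ and $C_t\ge(J-t)n_t$,
$$\max(t,x_t)\le\{1+o(1)\}A_t/I.\tag{6}$$
For $a\in[a_0,\Lambda a_0]$, $v=a/I$ and $t=t(a)$, condition (4) gives $v^2\le cx_t(t+1+\lambda)/4$. Together with (6), $c<7$ and $v\ge1/\eta$, this shows $v/2\le t(a)\le2v$.

Now take $s\in[s_1,s_2]$ and $t=\lfloor s-\lambda\rfloor-1$. Then $t\ge t(a_0)$ and $t+1\le t(\Lambda a_0)$, so $a_0<A_{t+1}\le\Lambda a_0$. Letting $a\uparrow A_{t+1}$ in (4) gives $A_{t+1}^2\le cIJq_t\le cI^2g(s)$. By (6) at time $t+1$,
$$\max\{s,x(s)\}^2\le c'g(s),\qquad s_1\le s\le s_2.\tag{7}$$
Since $g(s)\le s^2y(s)/4$, the bounds on $y$ follow.

Next we integrate (7) against $s^{-3}\,ds$. We have
$$\zeta\int_{\max(\zeta,s_1)}^\infty\frac{s-\zeta}{s^4}\,ds\le\begin{cases}3/(16s_1),&\zeta\le s_1,\\ 1/(6\zeta),&\zeta>s_1.\end{cases}$$
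Fubini's theorem and integration by parts give
$$\int_{s_1}^{s_2}\frac{g(s)}{s^3}\,ds\le\frac3{16}y(s_1)+\frac16\int_{(s_1,s_2]}\frac{dx(\zeta)}\zeta=\frac{y(s_1)}{48}+\frac{y(s_2)}6+\frac16\int_{s_1}^{s_2}y(s)\frac{ds}s.$$
The two boundary terms sum to at most $3c'/64$, and $3c'^2/64<3$. Therefore
$$\int_{s_1}^{s_2}\max\{1,y(s)\}^2\frac{ds}s\le\frac{c'}6\int_{s_1}^{s_2}y(s)\frac{ds}s+3.$$
The inequality $\max(1,y)^2-y\ge|y-1|$ gives (5).

If $c<6$, choose $c'<6$. The right side of (5) is then at most $3-(1-c'/6)(4/c')\log(\Lambda/9)$, which is negative for large $\Lambda$. $\square$

## B. Proofs

### B.1 Proof of Proposition 1 and Theorem 1

We have $U_0=C_0=0$. The increments of $U$ and $C$ agree exactly when $I-n_{t+1}=(J-t)(n_{t+1}-n_t)$. This recursion has a unique solution from $n_0=0$, and $n_t=mt$ solves it. This proves Proposition 1.

For the standard schedule, Lemma 1 gives
$$A_t\le It,\qquad A_{t_{k+1}}\le\rho A_{t_k},\qquad A_t^2/Q_t\le6I(J+1),\qquad A_tn_t/Q_t\le6I.$$
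Hence
$$r(y)\le\max\Big\{BIt_1,\ \rho\sigma(b+y)\sqrt{6I(J+1)}\Big\}+24\rho BID.\tag{8}$$
Lemma 2 with $y=b_0$ proves the finite-sample bound.

Under (3), $BIt_1\le r^*$, $\rho\le1+2/t_1$ and $M\le3t_1\log J$. Thus $\log M\le\log\log J+O(\log\omega)$. Since $\omega\to\infty$, we get $b+b_0\le\{1+o(1)\}\omega$. $\square$

### B.2 Proof of Theorem 2

Fix an analysis $t$, condition on the cluster order, and omit the subscript $t$. Let $w_i$ and $\varepsilon_i$ be the rows for cluster $i$, and let $\bar\varepsilon$ be the average error row. Put $\xi_i=w_i^\top\varepsilon_i$ and $\xi=\sum_i\xi_i$. Lemma 1 gives $Q\ge mt(t+2)/12$. Hence $\|w_i\|^2\le hQ$ with $h=12/(mt_1)$, and $h\omega^2\to0$.

By A2 and Taylor expansion, whenever $|\theta|\bar\sigma\|w_i\|\le1$,
$$\log Ee^{\theta\xi_i}\le\theta^2\operatorname{Var}(\xi_i)/2+O(|\theta|^3\bar\sigma^3\|w_i\|^3).$$
Taking $\theta=\pm y/\sqrt V$ and summing over clusters gives, uniformly for $0<y=O(\omega)$,
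$$P(\pm\xi\ge y\sqrt V)\le\exp[-\{1-o(1)\}y^2/2].\tag{9}$$

For the sandwich variance, write
$$w_i^\top\widehat e_i=\xi_i-w_i^\top\bar\varepsilon-\xi\|w_i\|^2/Q.$$
It follows that
$$\Big|Q\widehat s-\Big(\sum_i\xi_i^2\Big)^{1/2}\Big|\le\Big\{\sum_i(w_i^\top\bar\varepsilon)^2\Big\}^{1/2}+\sqrt h\,|\xi|.$$
Fix $\epsilon>0$. We bound the three random terms in turn, with $c>0$ a constant depending on $\epsilon$ and the bound on $\bar\sigma/\sigma$.

Bernstein's inequality (Vershynin, 2018, Theorem 2.8.1) states that a sum of independent centered variables with sub-exponential norms $K_i$ exceeds $u$ in absolute value with probability at most $2\exp\{-c_1\min(u^2/\sum K_i^2,\,u/\max K_i)\}$, for an absolute constant $c_1>0$. With $K_i=O(\bar\sigma^2\|w_i\|^2)$, it gives $P(|\sum_i\xi_i^2-V|>\epsilon V)\le2e^{-c/h}$.

Each $w_i^\top\bar\varepsilon$ is sub-Gaussian with variance proxy $\bar\sigma^2\|w_i\|^2/I$. By Jensen's inequality,
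$$E\exp\Big\{\frac{I}{4\bar\sigma^2Q}\sum_i(w_i^\top\bar\varepsilon)^2\Big\}\le\sqrt2.$$
So this sum of squares exceeds $\epsilon V$ with probability at most $\sqrt2e^{-cI}$, where $I\ge12/h$.

Finally, A2 gives $P(h\xi^2>\epsilon V)\le2e^{-c/h}$.

Since $\log(M/\alpha)=O(\omega^2)=o(1/h)$, we conclude that $|Q\widehat s/\sqrt V-1|\le\eta/4$ at all analyses, except with probability $o(\alpha)$.

On that event, take $\Delta>0$ by symmetry. A wrong stop requires $\xi\le-(1+\eta/2)b\sqrt V$ at some analysis. By (9) and $b\to\infty$, this has probability $o(\alpha)$.

If $\Delta A_J\le(1+3\eta)r^*$, the proof is complete. Otherwise choose $k$ with $\Delta A_{t_k}\le(1+3\eta)r^*<\Delta A_{t_{k+1}}$. At $t_k$, the bounds in B.1 give
$$\Delta Q\ge\{1+3\eta-o(1)\}(b+b_0)\sqrt V.$$
The boundary for $Q\widehat\Delta$ is at most $(1+3\eta/2)b\sqrt V$. Failure to cross it requires $\xi\le-(1+\eta)b_0\sqrt V$, which by (9) has probability at most $\alpha/2$ for large $J$. $\square$

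### B.3 Proof of Theorem 3(a) and (b)

The upper bound is Theorem 1. For the rest, fix $\theta\in[1/2,2]$ and $\epsilon\in(0,1)$, put $r=\theta r^*$, and suppose $\sup_{\mathcal G}P(R>r)\le\alpha$. For scales $a\in[r/B,\,IJ/\log J]$, define
$$\mu(a)=\frac{r\sqrt{q_{t(a)}}}{\sigma a}.$$
Call $a$ *deficient* if $\mu(a)\le(1-\epsilon)\omega$. We first show that deficient scales are rare.

Let $a_1<\dots<a_k$ be positive deficient scales with $a_{i+1}\ge\omega^2a_i$. Put $\delta_i=r/a_i$ and $\delta=2r/(IJ)$, so that $\delta\le2\delta_i/\log J$. Let $F_i$ be the event of release by $t(a_i)$, let $F_0=\varnothing$, and let $E_i=F_i\setminus F_{i-1}$. Lemma 3(c) gives
$$P_{\delta_i}(F_i)\ge1-\alpha,\qquad P_{-\delta}(F_i)\le\alpha.$$
For $i\ge2$, we have $(\delta_i+\delta)\sqrt{q_{t(a_{i-1})}}/\sigma\le2/\omega$. By Lemma 3(b), $P_{\delta_i}(F_{i-1})\le\Phi(-z_\alpha+2/\omega)$. Consequently, for all $i$ and large $J$,
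$$P_{\delta_i}(E_i^c)\le2\Phi(-z_\alpha+2/\omega)\le\min\big[1/2,\ \exp\{-(z_\alpha-2/\omega)^2/2\}\big].$$
Uniformly for $u\le1/2$, we have $z_u\ge\sqrt{2\log(1/u)}-O(1)$. Thus $\Phi^{-1}\{P_{\delta_i}(E_i)\}\ge\sqrt{2\ell}-O(1)$.

The $E_i$ are disjoint subsets of $F_k$, so one of them has $P_{-\delta}(E_i)\le\alpha/k$. Applying Lemma 3(b) to that event gives
$$(1+2/\log J)\,\mu(a_i)\ge\sqrt{2\ell}+\sqrt{2(\ell+\log k)}-O(1).$$
Since $a_i$ is deficient and $\omega\to\infty$,
$$\sqrt{2(\ell+\log\log J)}-\sqrt{2(\ell+\log k)}\ge\epsilon\omega/2.$$
Multiplying by the sum of the two square roots, which is at least $\omega/2$, yields
$$k\le k_0:=(\log J)\,e^{-\epsilon\omega^2/8}.$$
The same bound holds for negative scales. Taking separated families of largest size, we see that every deficient scale lies within a factor $\omega^2$ of one of at most $2k_0$ points.

Fix $\Lambda>9$ and divide the range of scales into consecutive windows $[a_0,\Lambda a_0]$, discarding an incomplete last window. By (C), there are $\{1-o(1)\}\log\kappa/\log\Lambda$ windows, a number of order $\log J$. Only $O(k_0\log\omega)=o(\log J)$ of them contain a deficient scale. Every other window satisfies (4) with
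$$c=6\theta^2/(1-\epsilon)^2.$$
Also, $a_0/I\to\infty$ and $a_0/(IJ)\to0$ uniformly over the windows.

If $\theta<1$, choose $\epsilon$ so that $c<6$ and take $\Lambda$ large. This contradicts Lemma 4. The argument applies along any subsequence, so (a) follows.

For (b), take $\theta=1+\epsilon$ with $\epsilon$ small, and $c'=6+O(\epsilon)$. In each window without a deficient scale, the left side of (5) is at most $O(\epsilon)\log\Lambda+3$. The intervals $[s_1,s_2]$ from these windows cover all but a fraction $\log9/\log\Lambda+o(1)$ of $[J/\kappa,J]$ in logarithmic length. On them, $y(s)=\{1+o(1)\}n_t/(mt)$ with $t=\lfloor s-\lambda\rfloor$. The upper limit of the average in (b) is therefore at most
$$O(\epsilon)+(3+\log9)/\log\Lambda.$$
Let $\Lambda\to\infty$ and $\epsilon\to0$. $\square$

### B.4 Proof of Theorem 3(c)

For the upper bound, take $t_1=\lfloor\log\log J\rfloor$, the recursion in (3), and $b=\sqrt{2\log(MJ)}$. Wrong stops contribute at most $BIJ\cdot Me^{-b^2/2}=BI$ to the expected regret. Integrating the tail bound of Lemma 2 and using (8) gives
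$$ER\le BI(1+t_1)+\rho\sigma\sqrt{6I(J+1)}\,\big(b+\sqrt{\pi/2}\big)=\{1+o(1)\}\sigma\sqrt{12IJ\log J}.$$

For the lower bound, suppose $\mathcal R_E(\mathcal G)\le r=\theta\sigma\sqrt{12IJ\log J}$ with fixed $\theta\in(0,1)$. Fix $\epsilon\in(0,1)$ and $\Lambda>9$, and put $a_0=(1+\epsilon)r/B$. Then $a_0/I\to\infty$ and $a_0/(IJ)\to0$.

Let $a\in[a_0,\Lambda a_0]$ be positive, put $\delta=(1+\epsilon)r/a$, and let $F$ be the event of release by $t(a)$. Lemma 3(c) and Markov's inequality give
$$P_\delta(F)\ge\frac\epsilon{1+\epsilon},\qquad P_{-\epsilon\delta}(F)\le\frac{2\Lambda r}{\epsilon BIJ}=O\Big(\frac{\sqrt{\log J}}J\Big).$$
By Lemma 3(b),
$$(1+\epsilon)\,\delta\sqrt{q_{t(a)}}/\sigma\ge\{1-o(1)\}\sqrt{2\log J}.$$
Negative scales are symmetric. Thus (4) holds with $c=6\theta^2(1+\epsilon)^5$ for large $J$. Taking $\epsilon$ small and $\Lambda$ large contradicts Lemma 4. $\square$

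### B.5 Proof of Theorem 4

Suppose $\sup_{\mathcal G}P(R>r)\le\alpha$ with $0<r<BIJ/4$. For $a\in[r/B,IJ/4]$, apply Lemma 3(b) and (c) at the effects $\pm r/a$. This gives
$$q_{t(a)}\ge(\sigma z_\alpha a/r)^2>0.$$
Let $s$ be the last adoption date not exceeding $t(a)$. Since $A_s\le IJ/4$, identity (1) gives $I-n_s\ge I/2$ and $J-s\ge J/2$. Hence $s\le2A_s/I$ and $n_s\le2A_s/J$, and
$$q_{t(a)}\le n_s(s+\lambda)\le4(1+\lambda)A_s^2/(IJ).$$
It follows that
$$A_s\le a\le\Gamma A_s,\qquad \Gamma=\frac{2r\sqrt{1+\lambda}}{\sigma z_\alpha\sqrt{IJ}}.$$
At most $K$ intervals with endpoint ratio $\Gamma$ therefore cover $[r/B,IJ/4]$. So $\Gamma^K\ge BIJ/(4r)$, which rearranges to the lower bound.

For attainment, let $ms_k$ new clusters adopt at $s_k=\lceil J^{k/(K+1)}\rceil$, $k=1,\dots,K$, and analyze at $t_k=2s_k$. For large $J$, at most $I/2$ clusters adopt under this schedule. Keeping only the pairs $j<s_k\le l$ in Lemma 1 gives $Q_{t_k}\ge ms_k^2/4$. Also, $A_{t_k}=O(Is_k)$ and $A_J\le IJ$. Lemma 2 now gives
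$$\mathcal R_\alpha(\mathcal P_0)=O(IJ^{1/(K+1)}),$$
which has the stated order because $I=m(J+1)$. $\square$

### B.6 Proof of Theorem 5

**(a)** Suppose $\sup_{\mathcal G}P(R>r)\le\alpha$ for $r=\theta\sigma\sqrt{12IJ\ell}$ with fixed $\theta\in(0,1)$. Fix $\epsilon\in(0,1)$ and $\Lambda>9$, and let $a_0=r^*/B\ge r/B$. All schedule quantities now refer to the realized counts. We include external randomization in the initial information. Since $A_{t+1}$ is known after period $t$, $t(a)$ is a stopping time, and the type of $a$ is known at that time.

Fix $a\in[a_0,\Lambda a_0]$ and $\delta=r/a\le B$. Put $N=N_{t(a)}$ and $v=\delta^2q_{t(a)}/\sigma^2$. Let $E$ be the event that $a$ is positive and $v\le2(1-\epsilon)\ell$. Under the effect $\delta$, positivity implies $R>r$, so $P_\delta(E)\le\alpha$.

By Lemma 3(a) and optional stopping, $E_0\exp(-u\delta N-u^2v/2)=1$ for every real $u$. Markov's inequality with $u=\epsilon/4$ gives
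$$P_0(E,\ \delta N<-\epsilon\ell/2)\le e^{-\epsilon^2\ell/16}.$$
On the rest of $E$, the likelihood ratio of $\delta$ against $0$ is at least $e^{-(1-\epsilon/2)\ell}$. Hence
$$P_0(E)\le e^{-\epsilon^2\ell/16}+e^{-\epsilon\ell/2}\longrightarrow0.$$
The same argument with $-\delta$ handles negative $a$.

Apply this to the finitely many points $a_0(1+\epsilon)^k$ in $[a_0,\Lambda a_0]$. With $P_0$-probability tending to one, $v>2(1-\epsilon)\ell$ at all of them. Because $q_{t(a)}$ is nondecreasing in $a$, the realized schedule then satisfies (4) with
$$c=6\theta^2(1+\epsilon)^2/(1-\epsilon).$$
By (C), $a_0/I\to\infty$ and $a_0/(IJ)\to0$. Taking $\epsilon$ small and $\Lambda$ large contradicts Lemma 4.

**(b)** Consider the Gaussian model with effects $\Delta_j(d)=\pm B\,1\{d>D\}$. Both choices lie in $\mathcal P_D$ and give the same distribution of the data through period $D$. Thus $\nu=n_{D+1}$ has the same distribution under both.

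Under the positive sign, each cluster adopting after period $D+1$ loses at least $B(D+1)$, so $R\ge B(D+1)(I-\nu)$. Under the negative sign, each cluster adopting by period $D+1$ loses at least $B(J-2D)\ge B(D+1)$, so $R\ge B(D+1)\nu$. One of the events $\{\nu\le I/2\}$ and $\{\nu\ge I/2\}$ has probability at least $1/2$, which proves the claim. $\square$
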